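# Atoms from one telescoping identity: a short proof of the characterizations of Hardy spaces associated with ball quasi-Banach function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, He, Yang and Yuan proved the atomic characterization of the Hardy space $H_Y$ associated with a ball quasi-Banach function space $Y$ on a space of homogeneous type. We give a short proof at full strength. We mollify the test function at a variable radius, namely the distance to a sublevel set of the grand maximal function. Telescoping gives one inequality, and the Hahn–Banach theorem turns it into the atomic decomposition. We also prove their maximal function characterizations without a Calderón reproducing formula, and deduce their molecular, finite atomic and duality theorems.

## 1. Statements and earlier work

### Setting

We use the setting of [1]. Thus $\rho$ is a quasi-metric on $X$ with constant $A_0$, and $\mu$ is Borel regular with $\mu(X)=\infty$. Balls are open, have finite positive measure, and satisfy $\mu(\lambda B)\lesssim\lambda^\omega\mu(B)$ for $\lambda\ge1$.

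Write $dx=d\mu(x)$ and $V(x,r)=\mu(B(x,r))$, and let $g_B$ be the mean of $g$ over $B$. Let $M$ be the Hardy–Littlewood maximal operator and $M_\theta g=(M|g|^\theta)^{1/\theta}$.

An approximation of the identity $(P_k)_{k\in\mathbb Z}$ is given, with parameters $\delta\in(0,1)$ and $\eta\in(0,1]$. We use only the following properties. For every $N$, with $t=\delta^k$ and $E(x,y)=V(x,t)^{-1}(1+\rho(x,y)/t)^{-N}$,

$$
\begin{gathered}
|P_k(x,y)|\lesssim E(x,y),\qquad \int P_k(x,z)\,dz=\int P_k(z,x)\,dz=1,\\
|P_k(x,y)-P_k(x',y)|+|P_k(y,x)-P_k(y,x')|\lesssim\Big(\frac{\rho(x,x')}t\Big)^{\eta}E(x,y)\quad\text{if }\rho(x,x')\le t.
\end{gathered}\tag{P}
$$

**Distributions.** Put
$$w^\gamma_{x,r}(y)=V(x,r+\rho(x,y))^{-1}(1+\rho(x,y)/r)^{-\gamma}.$$
Let $\|\varphi\|_{x,r}=\|\varphi\|^{\beta,\gamma}_{x,r}$ be the least $C$ such that $|\varphi|\le Cw^\gamma_{x,r}$ and
$$|\varphi(y)-\varphi(y')|\le C\Big(\frac{\rho(y,y')}{r+\rho(x,y)}\Big)^\beta w^\gamma_{x,r}(y)\quad\text{if }\rho(y,y')\le\frac{r+\rho(x,y)}{2A_0}.$$
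For all $x,r$ these norms define the same Banach space $\mathcal G(\beta,\gamma)$. Let $\mathcal G_0=\mathcal G_0(\beta,\gamma)$ be the closure of $\mathcal G(\eta,\eta)$ in it. For $f\in\mathcal G_0'$ and $a>0$, put $P_kf(x)=\langle f,P_k(x,\cdot)\rangle$ and
$$f^*(x)=\sup\{|\langle f,\varphi\rangle|:\varphi\in\mathcal G_0,\ \|\varphi\|_{x,r}\le1\text{ for some }r>0\},$$
$$f^+(x)=\sup_k|P_kf(x)|,\qquad f^{(a)}(x)=\sup_k\sup_{\rho(x,y)<a\delta^k}|P_kf(y)|.$$

**The lattice.** Let $Y$ be a ball quasi-Banach function space. This means a quasi-Banach ideal of measurable functions, with monotone quasi-norm and the Fatou property, containing the indicators of balls. Put $\|g\|_{Y^{1/\theta}}=\||g|^{1/\theta}\|_Y^\theta$. Throughout,
$$\frac{\omega}{\omega+\eta}<p\le1,\qquad \omega\Big(\frac1p-1\Big)<\beta,\gamma<\eta .\tag{1}$$
Our $p$ is the $\min\{p_-,1\}$ of [1]. The space $H_Y$ consists of the $f\in\mathcal G_0'$ with $\|f\|_{H_Y}:=\|f^*\|_Y<\infty$. The hypotheses of [1] provide:

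- **(FS)** For $0<\theta<p$ and $1<u<\infty$,
$$\Big\|\Big(\sum_i(Mg_i)^u\Big)^{1/u}\Big\|_{Y^{1/\theta}}\lesssim\Big\|\Big(\sum_i|g_i|^u\Big)^{1/u}\Big\|_{Y^{1/\theta}}.$$
- **(AS)** For some $\theta_0\in(\omega/(\omega+\eta),p)$ and $p_0\in(\theta_0,\infty)$, the space $Z=Y^{1/\theta_0}$ is a ball Banach function space, and $M_{(p_0/\theta_0)'}$ is bounded on its associate space $Z'$.

Call $(q,s)$ *admissible* in either of these cases:

- $q=\infty$ and $0<s\le p$;
- (AS) holds, $\max\{p_0,1\}<q<\infty$, and $0<s\le\theta_0$.

**Atoms.** A *$q$-block of height $c$ on a ball $B$* is a function $h$ that vanishes off $B$ and satisfies $\int h=0$ and $\|h\|_q\le c\mu(B)^{1/q}$. Equivalently, $h$ is $c\|1_B\|_Y$ times a $(Y,q)$-atom of [1]. For blocks of heights $c_i$ on balls $B_i$, put
$$N_s=\Big\|\Big(\sum_i c_i^s1_{B_i}\Big)^{1/s}\Big\|_Y .$$

### Results

The main theorem contains [1, Theorem 4.19].

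**Theorem 1.** *Assume (FS) and let $(q,s)$ be admissible. Then $f\in\mathcal G_0'$ belongs to $H_Y$ if and only if $f=\sum h_i$ in $\mathcal G_0'$ for some $q$-blocks with $N_s<\infty$. Moreover, $\|f\|_{H_Y}\approx\inf N_s$.*

The next two theorems contain [1, Theorems 3.14–3.16, 4.23, 5.3 and 6.6].

**Theorem 2.** *Assume only that $M_\theta$ is bounded on $Y$ for $0<\theta<p$. Then $\|f^+\|_Y\approx\|f^{(a)}\|_Y\approx\|f^*\|_Y$ for all $f\in\mathcal G_0'$. The space $H_Y$ does not depend on $\beta,\gamma$ in the range (1).*

Put $B^j=\delta^{-j}B$ for $j\ge0$, and $B^{-1}=\emptyset$. A *$(q,\epsilon)$-molecule of height $c$ on $B$* is a function $m$ with $\int m=0$ and $\|m\|_{L^q(B^j\setminus B^{j-1})}\le c\delta^{j\epsilon}\mu(B^j)^{1/q}$ for all $j\ge0$.

**Theorem 3.** *Assume (FS) and let $(q,s)$ be admissible.*

*(a) Theorem 1 holds with $(q,\epsilon)$-molecules in place of blocks if $\epsilon>\omega/s$.*

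*(b) Let $f$ be a finite sum of $q$-blocks, uniformly continuous if $q=\infty$. Then $\|f\|_{H_Y}\approx\inf N_s$, with the infimum over finite decompositions.*

*(c) Assume also (AS), $s\le\theta_0$, and that $Y$ has an absolutely continuous quasi-norm. Under the pairing $\int gf$ with finite sums $f$ of $q$-blocks, $(H_Y)^*$ is, with equivalent norms, the space of functions $g$ modulo constants for which*
$$\|g\|_{\mathcal L}=\sup\frac1{N_s}\sum_ic_i\,\mu(B_i)^{1/q}\|g-g_{B_i}\|_{L^{q'}(B_i)}<\infty .$$
*The supremum is over finite families $(c_i,B_i)$.*

### Earlier work

Atomic decompositions are due to Coifman [4] and Latter [5] in Euclidean space. Macías and Segovia [6] and He et al. [2] treated spaces of homogeneous type. Sawano, Ho, Yang and Yang [7] treated $H_Y(\mathbb R^n)$.

The proof of Theorem 1 in [1] first embeds $Y$ in a weighted Lebesgue space. It then regularizes $f$, forms Calderón–Zygmund decompositions at all heights, corrects their differences, and extracts limits by a diagonal argument. Convergence is obtained from weighted Hardy space theory. Substantial steps are imported from [2, 8, 9]. The later treatment of weak Hardy spaces in [10] also uses the Calderón–Zygmund decomposition.

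On $\mathbb R^n$, Wilson [11] gave a short proof using harmonic extensions. Dekel, Kerkyacharian, Kyriazis and Petrushev [12] used a convolution reproducing formula, followed by a geometric case analysis to bound the atoms.

For the radial maximal function, Uchiyama [13] treated Ahlfors regular spaces and $p$ near $1$. The full range is obtained in [14, 2, 1] from discrete Calderón reproducing formulae, whose construction in the present setting is the subject of [3].

### What is new

The main new step is Proposition 8. Its proof needs no Calderón–Zygmund decomposition, reproducing formula, weight, or dense subspace of $H_Y$. The size, support and cancellation of the atoms then come from a single application of Hahn–Banach. Sections 2–4 contain the complete proof of Theorem 1.

Section 5 shows that an iteration of Uchiyama's type, with freely chosen sample points as in [14], reaches the full range directly.

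As a by-product, (AS) is not needed when $q=\infty$. Compare [10] for the decomposition of weak Hardy spaces, and [15] for the relation between the two hypotheses on $\mathbb R^n$.

Variable-radius mollification is a classical device in Sobolev space theory. Representing a functional through an embedding into $L^1$ is familiar from [16]. Section 3 is the standard argument, as in [7]. Section 6 adapts the molecular splitting of [17] and the finite splitting of [18].

Beyond basic functional analysis and the $L^q$ maximal theorem, we quote only the Lorentz–Luxemburg theorem [19, Theorem 71.1]. It says that a Banach function space $Z$ with the Fatou property satisfies $\|G\|_Z=\sup\{\int|Gg|:\|g\|_{Z'}\le1\}$ for measurable $G$.

## 2. Preliminaries

Applying (FS) with $\theta=s/u$ to $g_i=c_i^\theta1_{B_i}$ gives
$$\Big\|\Big(\sum_i c_i^s(M1_{B_i})^u\Big)^{1/s}\Big\|_Y\lesssim N_s\qquad\text{if }u>\max\{1,s/p\}.\tag{2}$$
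In particular, dilating all balls by a fixed factor changes $N_s$ by a bounded factor.

**Lemma 4.** *There is a metric $d\approx\rho^\eta$.*

*Proof.* Put $d(x,y)=\sup_k\delta^{k\eta}\|P_k(x,\cdot)-P_k(y,\cdot)\|_1$. The triangle inequality is clear, and (P) gives $d\lesssim\rho^\eta$.

Choose $L$ so that $\int_{\rho(x,z)\ge L\delta^k}|P_k(x,z)|\,dz\le1/4$ for all $x,k$. For $x\ne y$, take the largest $\delta^k\le\rho(x,y)/(2A_0L)$. The balls $B(x,L\delta^k)$ and $B(y,L\delta^k)$ are disjoint. Integrating over the first gives $\|P_k(x,\cdot)-P_k(y,\cdot)\|_1\ge3/4-1/4$. Hence $d\gtrsim\rho^\eta$. ∎

Replace $\rho$ by $d$, radii $r$ by $r^\eta$, and $\delta$ by $\delta^\eta$, and divide $\omega,\beta,\gamma,\eta$ by $\eta$. The test norms and $M$ change by bounded factors, and (P) persists. The constants restricting the distances in the regularity conditions do not matter, because the size conditions cover the remaining distances. By (2), using blocks on $d$-balls or on $\rho$-balls gives equivalent quasi-norms.

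So **from now on $d$ is a metric and $\eta=1$**. We write $n$ for the new $\omega$. By doubling, bounded sets are totally bounded and $X$ is separable. Summing over annuli gives
$$\int w^\gamma_{x,r}|g|\lesssim_\gamma Mg(x)\qquad(\gamma>0).\tag{3}$$

Let $\mathcal D$ be the space of Lipschitz functions with bounded support. Call $\psi$ a *bump on $B(z,t)$* if it vanishes off that ball and $\|\psi\|_\infty+t\operatorname{Lip}\psi\lesssim1/V(z,t)$. We use three elementary facts.

**(T1)** For such a bump, $|\langle f,\psi\rangle|\lesssim f^*(x)$ whenever $d(x,z)\lesssim t$. Indeed, $\|\psi\|_{x,t}\lesssim1$.

**(T2)** $\mathcal D$ is dense in $\mathcal G_0$. Indeed, let $\chi_R$ be a $1/R$-Lipschitz cutoff equal to $1$ on $B(x_0,R)$ and $0$ off $B(x_0,2R)$. For $\varphi\in\mathcal G(1,1)$, the product rule gives $\|(1-\chi_R)\varphi\|_{x_0,1}=O(R^{\gamma-1})$.

**(T3)** A uniformly convergent sequence in $\mathcal D$ with a common bounded support and bounded Lipschitz constants converges in $\mathcal G_0$. Indeed, the $\beta$-Hölder constant of $\psi$ is at most $(2\|\psi\|_\infty)^{1-\beta}(\operatorname{Lip}\psi)^\beta$.

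Measurability of $f^*$ is not an issue. Allowing $\|\varphi\|_{z,r}\le1$ with $d(x,z)<r$ in its definition gives a comparable lower semicontinuous function.

## 3. Sums of blocks belong to $H_Y$

**Proposition 5.** *Assume (FS), let $(q,s)$ be admissible, and let $h_i$ be $q$-blocks with $N_s<\infty$. Then $\sum|\langle h_i,\varphi\rangle|<\infty$ for every $\varphi\in\mathcal G_0$. The sum $f=\sum h_i$ lies in $\mathcal G_0'$, and $\|f\|_{H_Y}\lesssim N_s$.*

*Proof.* Let $h$ be a block of height $c$ on $B=B(z,t)$, and let $\|\varphi\|_{x,r}\le1$. If $R=d(x,z)\ge2t$, then
$$|\langle h,\varphi\rangle|\le\int_B|h|\,|\varphi-\varphi(z)|\le c\Big(\frac tR\Big)^\beta\frac{\mu(B)}{V(x,R)}.$$
By doubling, $(t/R)^n\lesssim\mu(B)/V(x,R)\lesssim M1_B(x)$. Using (3) when $x\in2B$, we get
$$h^*\lesssim c\,(M1_B)^{1+\beta/n}+1_{2B}Mh .$$

Sum this over the $h_i$. Since $1+\beta/n>1/p$, (2) bounds the $Y$-norm of the sum of the first terms by $CN_1\le CN_s$. If $q=\infty$, the second term is dominated by the first.

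If $q<\infty$, write $\theta=\theta_0$ and $v=(p_0/\theta)'$. For $0\le g\in Z'$, Hölder's inequality and the $L^q$ maximal theorem give
$$\int_{2B}(Mh)^\theta g\lesssim c^\theta\mu(B)\big((g^v)_{2B}\big)^{1/v}\le c^\theta\int_BM_vg .$$
By (AS), it follows that $\int g\sum 1_{2B_i}(Mh_i)^\theta\lesssim N_\theta^\theta\|g\|_{Z'}$. The Lorentz–Luxemburg theorem and $\theta<1$ now give $\|\sum1_{2B_i}Mh_i\|_Y\lesssim N_\theta\le N_s$.

Thus $\|\sum h_i^*\|_Y\lesssim N_s$. In particular, $\sum h_i^*(x)<\infty$ for some $x$. The inequality $\sum|\langle h_i,\varphi\rangle|\le\|\varphi\|_{x,1}\sum h_i^*(x)$ proves convergence, and $f^*\le\sum h_i^*$. ∎

## 4. The atomic decomposition

### Mollifying at a variable radius

Let $r:X\to(0,\infty)$ be $\frac12$-Lipschitz. Define
$$m(y)=\int(r(y)-d(x,y))_+\,dx,\qquad K_x(y)=\frac{(r(y)-d(x,y))_+}{m(y)},\qquad S\varphi=\int\varphi(x)K_x\,dx .$$
Then $\int K_x(y)\,dx=1$, and
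$$K_x(y)\ne0\quad\Longrightarrow\quad d(x,y)<r(y)\ \text{ and }\ \tfrac23r(x)<r(y)<2r(x).\tag{4}$$

**Lemma 6.** *$K_x$ is a bump on $B(x,2r(x))$. For $\varphi\in\mathcal D$, we have $|S\varphi-\varphi|\le r\operatorname{Lip}\varphi$ and $\operatorname{Lip}S\varphi\lesssim\operatorname{Lip}\varphi$. The constants do not depend on the function $r$.*

*Proof.* By doubling, $m(y)\approx r(y)V(y,r(y))$. With (4), this gives $K_x\lesssim1/V(x,r(x))$. The bound for $S\varphi-\varphi$ is immediate.

Suppose $d(y,y')\le r(y)$. The numerator of $K_x$ is $2$-Lipschitz, and vanishes at both $y$ and $y'$ unless $d(x,y)<3r(y)$. Hence $|m(y)-m(y')|\lesssim d(y,y')V(y,r(y))$. Since also $m(y')\approx m(y)$,
$$|K_x(y)-K_x(y')|\lesssim\frac{d(y,y')}{r(y)V(y,r(y))}\,1_{B(y,3r(y))}(x).\tag{5}$$

To bound $\operatorname{Lip}K_x$, we may assume $K_x(y)\neq0$. Use (5) if $d(y,y')\le r(y)$, and the size bound otherwise.

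To bound $\operatorname{Lip}S\varphi$, we may assume $r(y')\le r(y)$. If $d(y,y')\le r(y)$, insert (5) in
$$S\varphi(y)-S\varphi(y')=\int(K_x(y)-K_x(y'))(\varphi(x)-\varphi(y))\,dx.$$
Otherwise use the bound for $S\varphi-\varphi$ at both points. ∎

### The key inequality

**Lemma 7.** *If (FS) holds and $f\in H_Y$, then $\inf f^*=0$.*

*Proof.* Otherwise $1\in Y$. Take balls $B_1\subset B_2\subset\cdots$ with $\mu(B_{i+1})\ge2\mu(B_i)$, and put $g_i=1_{B_{i+1}\setminus B_i}$. Then $\sum g_i^2\le1$, but $Mg_i\ge1/2$ on $B_1$ for every $i$. This contradicts (FS). ∎

Assume (FS) and fix $f\in H_Y$. By Lemma 7, for every $j\in\mathbb Z$ we may define
$$d_j(x)=\operatorname{dist}(x,\{f^*\le2^j\}),\qquad\Omega_j=\{d_j>0\}\subset\{f^*>2^j\}.$$
The functions $d_j$ are $1$-Lipschitz. As $j\to\infty$ they decrease to $0$, because $f^*$ is finite almost everywhere and hence on a dense set. By total boundedness, the convergence is uniform on bounded sets. Put
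$$\operatorname{osc}\varphi(x,t)=\frac1{V(x,t)}\int_{B(x,t)}|\varphi(z)-\varphi(x)|\,dz .$$

**Proposition 8.** *For every $\varphi\in\mathcal D$,*
$$|\langle f,\varphi\rangle|\lesssim\sum_{j\in\mathbb Z}2^j\int_{\Omega_j}\operatorname{osc}\varphi\big(x,d_j(x)/4\big)\,dx .$$

*Proof.* Fix $J\in\mathbb Z$. For $j\ge J$, let $K^j_x$ and $S_j$ correspond to the radius function
$$r_j=\tfrac1{16}\max\{d_j,\,4^{J-j}\}.$$
These functions decrease to $0$ uniformly on bounded sets. By (4), Lemma 6 and (T3), $S_j\varphi\to\varphi$ in $\mathcal G_0$.

Every $x$ lies within $17r_j(x)$ of a point where $f^*\le2^j$. So (T1) gives
$$|\langle f,\psi\rangle|\lesssim2^j\quad\text{for every bump $\psi$ on }B(x,2r_j(x)).\tag{6}$$

Since both kernels have integral one, we have the identity
$$S_{j+1}\varphi-S_j\varphi=\iint\big(\varphi(z)-\varphi(x)\big)\,K^j_xK^{j+1}_z\,dx\,dz .\tag{7}$$
Here, and in the definition of $S_j\varphi$, the integrand is a bounded $\mathcal G_0$-valued function with bounded support, and it is continuous by (T3). These are therefore Bochner integrals, and $f$ passes under the integral sign. In particular, (6) gives $|\langle f,S_J\varphi\rangle|\lesssim2^J\|\varphi\|_1$.

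Suppose $K_x^jK_z^{j+1}\not\equiv0$. Then (4) and $r_{j+1}\le r_j$ give
$$d(x,z)<4r_j(x),\qquad r_{j+1}(z)<3r_j(x).$$
So $V(x,r_j(x))K^j_x$ is bounded by a constant and has Lipschitz constant $\lesssim1/r_{j+1}(z)$. Its product with $K_z^{j+1}$ is therefore a bump on $B(z,2r_{j+1}(z))$. By (6) at level $j+1$,
$$|\langle f,K^j_xK_z^{j+1}\rangle|\lesssim 2^j/V(x,r_j(x)).$$
Inserting this in (7) gives
$$|\langle f,S_{j+1}\varphi-S_j\varphi\rangle|\lesssim2^j\int_X\operatorname{osc}\varphi(x,4r_j(x))\,dx .$$

At each $x$, either $4r_j(x)=d_j(x)/4$ and $x\in\Omega_j$, or $4r_j(x)=4^{J-j-1}$. Since $\varphi\in\mathcal D$, we have $\int_X\operatorname{osc}\varphi(x,t)\,dx\le C_\varphi t$ for $t\le1$. Summing over $j\ge J$ yields
$$|\langle f,\varphi\rangle|\lesssim2^J(\|\varphi\|_1+C_\varphi)+\sum_{j\ge J}2^j\int_{\Omega_j}\operatorname{osc}\varphi(x,d_j(x)/4)\,dx .$$
Let $J\to-\infty$. ∎

### Proof of Theorem 1

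An $\infty$-block is a $q$-block of the same height. By Proposition 5, it remains to decompose $f\in H_Y$ into $\infty$-blocks.

**Whitney balls.** For each $j$, choose a maximal disjoint family of balls $B(\xi,d_j(\xi)/20)$ with $\xi\in\Omega_j$. It is countable. Let $\mathcal W_j$ consist of the corresponding balls $B(\xi,d_j(\xi)/2)\subset\Omega_j$.

These balls have bounded overlap. Indeed, if $y$ lies in one of them, then $d_j(\xi)\approx d_j(y)$, and doubling bounds the number of disjoint small balls of that size near $y$.

By maximality, each $x\in\Omega_j$ satisfies $d(x,\xi)<(d_j(x)+d_j(\xi))/20$ for some centre $\xi$. Hence $d(x,\xi)<d_j(\xi)/9$. So $B(x,d_j(x)/4)$ lies in a ball of $\mathcal W_j$ of comparable measure.

List the balls of all the $\mathcal W_j$ as $(B_i)$, and put $c_i=2^j$ for those coming from $\mathcal W_j$. Proposition 8 gives
$$|\langle f,\varphi\rangle|\le C\sum_ic_i\int_{B_i}|\varphi-\varphi_{B_i}|\qquad(\varphi\in\mathcal D).\tag{8}$$
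By bounded overlap, for every $s>0$,
$$\sum_ic_i^s1_{B_i}\lesssim\sum_j2^{js}1_{\{f^*>2^j\}}\lesssim(f^*)^s.\tag{9}$$
Thus $N_s\lesssim\|f\|_{H_Y}$.

**Hahn–Banach.** For bounded $g$, we have
$$\int_Bg\,(\varphi-\varphi_B)=\int_B(g-g_B)\,\varphi,\tag{10}$$
and $(g-g_B)1_B$ is an $\infty$-block of height $2\|g\|_\infty$. Choosing unimodular functions $g$ and applying Proposition 5 shows that the sum in (8) is finite.

Hence $\varphi\mapsto\big(c_i(\varphi-\varphi_{B_i})|_{B_i}\big)_i$ maps $\mathcal D$ linearly into $L^1$ of the disjoint union of the $B_i$. By (8), $f$ defines a functional of norm at most $C$ on the image. Extend it to all of $L^1$. We obtain functions $g_i$ with $|g_i|\le C$ such that, by (10),
$$\langle f,\varphi\rangle=\sum_i\int h_i\varphi\quad(\varphi\in\mathcal D),\qquad h_i=c_i\big(g_i-(g_i)_{B_i}\big)1_{B_i}.$$
Each $h_i$ is an $\infty$-block of height $2Cc_i$ on $B_i$. By (9) and Proposition 5, $\sum h_i$ converges in $\mathcal G_0'$. By (T2), its sum is $f$. ∎

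## 5. Maximal functions

This section is independent of Sections 3 and 4. Fix $x\in X$ and $r>0$, and write $w_g=w^g_{x,r}$. By doubling,
$$w_g(z)\lesssim w_g(y)(1+d(y,z)/r)^{n+g}.$$
For $0<b<1$, $g>0$ and $0<\ell\le r$, let $[\psi]_\ell=[\psi]_\ell^{b,g}$ be the least $C$ such that $|\psi|\le Cw_g$ and
$$|\psi(y)-\psi(y')|\le C(d(y,y')/\ell)^bw_g(y)\quad\text{for }d(y,y')\le\ell .$$

**Lemma 9.** *Let $0<\tau,\sigma\le1$ and $t=\delta^k=\tau\ell$. Let $\pi:X\to X$ be measurable with $d(z,\pi z)\le\sigma t$, and put $T\psi=\int\psi(z)P_k(\pi z,\cdot)\,dz$. Then*
$$[\psi-T\psi]_t\le C_{b,g}(\tau^b+\sigma^{1-b})[\psi]_\ell .$$

*Proof.* Let $[\psi]_\ell=1$. With $W(y,z)=w_g(y)(1+d(y,z)/t)^{n+g+1}$, we have for all $y,z$
$$|\psi(z)|\lesssim W(y,z),\qquad|\psi(y)-\psi(z)|\lesssim\tau^bW(y,z).$$
For $N$ large in (P), $\int W(y,z)E(y,z)\,dz\lesssim w_g(y)$.

Put $\Delta(z,y)=P_k(z,y)-P_k(\pi z,y)$. Then $\psi-T\psi=u+v$, where
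$$u(y)=\int(\psi(y)-\psi(z))P_k(z,y)\,dz,\qquad v(y)=\int\psi(z)\Delta(z,y)\,dz .$$
Let $h=d(y,y')/t\le1$. By (P), $|u(y)|\lesssim\tau^bw_g(y)$. Also
$$u(y)-u(y')=\psi(y)-\psi(y')+\int(\psi(y)-\psi(z))\big(P_k(z,y)-P_k(z,y')\big)\,dz,$$
which is $O(\tau^bh^bw_g(y))$.

Regularity of $P_k$ in each variable separately gives $|\Delta(z,y)|\lesssim\sigma E(y,z)$ and
$$|\Delta(z,y)-\Delta(z,y')|\lesssim\min\{\sigma,h\}E(y,z)\le\sigma^{1-b}h^bE(y,z).\tag{11}$$
Hence $[v]_t\lesssim\sigma^{1-b}$. ∎

For $\beta<b<1$, the definitions and $\beta+\gamma<2$ give
$$\|\psi\|^{\beta,\gamma}_{x,r}\lesssim(r/\ell)^\beta[\psi]_\ell^{b,2}.\tag{12}$$
By (11) and (12), $z\mapsto P_k(z,\cdot)$ is continuous into $\mathcal G_0$. So $f^+$ is measurable.

**Proposition 10.** *Let $f\in\mathcal G_0(\beta,\gamma)'$, $0<\theta<1$, and $\kappa:=n(1/\theta-1)<\beta',\gamma'<1$. Then, uniformly in $x$ and $r$,*
$$|\langle f,\varphi\rangle|\lesssim\|\varphi\|_{x,r}^{\beta',\gamma'}M_\theta(f^+)(x)\qquad(\varphi\in\mathcal D).$$

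*Proof.* Assume $\|\varphi\|^{\beta',\gamma'}_{x,r}=1$ and $\Lambda:=M_\theta(f^+)(x)<\infty$. Fix $b\in(\beta,1)$. We use Lemma 9 with the exponents $(\beta',\gamma')$ for the estimate, and with $(b,n+3)$ for convergence.

Choose a small integer power $\tau$ of $\delta$, and then a small $\sigma$, so that the two factors in Lemma 9 are at most $\tau^\kappa/2$ and $\tau^\beta/2$ respectively. Let $\ell_0\in(\delta r/2,r/2]$ be an integer power of $\delta$, and put $\ell_m=\tau^m\ell_0=\delta^{k_m}$.

For $m\ge1$, use a maximal $\sigma\ell_m/2$-separated set to partition $X$ into Borel cells $Q$. Each has diameter at most $\sigma\ell_m$ and contains a ball of radius $\sigma\ell_m/4$. Pick $y_Q\in Q$ with
$$f^+(y_Q)^\theta\le\frac1{\mu(Q)}\int_Q(f^+)^\theta .\tag{13}$$
Let $\pi_m$ map $Q$ to $y_Q$. Let $T_m$ be the corresponding operator at scale $\ell_m$. Define $\varphi_0=\varphi$ and $\varphi_m=\varphi_{m-1}-T_m\varphi_{m-1}$. Then
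$$[\varphi_m]_{\ell_m}^{\beta',\gamma'}\le2^{-m}\tau^{\kappa m},\qquad[\varphi_m]^{b,n+3}_{\ell_m}\le C_{\varphi,x,r}2^{-m}\tau^{\beta m}.\tag{14}$$

The second bound and (12) show that $\varphi_m\to0$ in $\mathcal G(\beta,\gamma)$. By (P), (12) and doubling, $\|P_{k_m}(z,\cdot)\|_{x,r}\le C_m(1+d(x,z)/r)^{n+2}$. Since $w_1$ is integrable, the second bound also shows that
$$T_m\varphi_{m-1}=\sum_Q\Big(\int_Q\varphi_{m-1}\Big)P_{k_m}(y_Q,\cdot)$$
converges absolutely in $\mathcal G_0$. Therefore $\varphi=\sum_mT_m\varphi_{m-1}$ in $\mathcal G_0$. The first bound in (14) now gives
$$|\langle f,\varphi\rangle|\lesssim\sum_{m\ge1}2^{-m}\tau^{\kappa m}\int w_{\gamma'}(z)f^+(\pi_mz)\,dz .\tag{15}$$

The cell containing $z$ lies in $B(x,r+d(x,z))$. So (13) and doubling give
$$f^+(\pi_mz)^\theta\lesssim\tau^{-mn}(1+d(x,z)/r)^n\Lambda^\theta .$$
Use this to bound the factor $f^+(\pi_mz)^{1-\theta}$ in (15). For the remaining factor $f^+(\pi_mz)^\theta$, use (13) and the fact that the weights are comparable to constants on each cell. With (3), we get
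$$\int w_{\gamma'}\,(f^+\circ\pi_m)\lesssim\tau^{-\kappa m}\Lambda^{1-\theta}\int w_{\gamma'-\kappa}(f^+)^\theta\lesssim\tau^{-\kappa m}\Lambda .$$
Insert this in (15). ∎

**Proof of Theorem 2.** By (P), $\|P_k(y,\cdot)\|_{x,\delta^k}\lesssim_a1$ when $d(x,y)<a\delta^k$. Choose $\theta<p$ with $\kappa<\min\{\beta,\gamma\}$. Proposition 10 and (T2) then give
$$f^+\le f^{(a)}\lesssim f^*\lesssim M_\theta(f^+).$$
Take $Y$-norms.

Now let $(\beta',\gamma')$ be another pair in the range (1), and choose $\theta<p$ with $\kappa<\min\{\beta',\gamma'\}$. If $f\in H_Y$, then $M_\theta(f^+)$ is finite somewhere. By Proposition 10, $f|_{\mathcal D}$ extends uniquely to $\mathcal G_0(\beta',\gamma')$. The cutoffs in (T2) converge in both spaces, so the extension agrees with $f$ on $\mathcal G(1,1)$. It therefore has the same radial maximal function. ∎

## 6. Proof of Theorem 3

**(a) Molecules.** This argument does not use the metric, so it applies to the original balls, $\delta$ and $\omega$. Blocks are molecules, which gives one direction.

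Conversely, let $m$ be a molecule of height $c$ on $B$. Since $\int m=0$ and $\epsilon>\omega$,
$$|m_{B^j}|\le\frac1{\mu(B^j)}\int_{X\setminus B^j}|m|\lesssim c\delta^{j\epsilon}.$$
The functions $u_j=(m-m_{B^j})1_{B^j}$ tend to $m$ in $L^1$. With $u_{-1}=0$, each $u_j-u_{j-1}$ is a $q$-block of height $Cc\delta^{j\epsilon}$ on $B^j$.

On $B^j$ we have $M1_B\gtrsim\delta^{j\omega}$. Hence $\sum_j\delta^{j\epsilon s}1_{B^j}\lesssim(M1_B)^u$ for $1<u<\epsilon s/\omega$. By (2), splitting every molecule into these blocks increases $N_s$ by a bounded factor. Apply Proposition 5.

**(b) Finite decompositions.** Proposition 5 gives one inequality. For the other, let $0\ne f\in L^q$ vanish off a ball $B$ of radius $R$, with $\int f=0$. Put $\lambda=\inf_{5B}f^*$. It is positive, since $|\langle f,\varphi\rangle|\le C_\varphi\lambda$ for every test function.

Let $\chi$ be a $1/R$-Lipschitz cutoff equal to $1$ on $B$ and $0$ off $2B$. If $x\notin4B$, $\varphi\in\mathcal D$ and $\|\varphi\|_{x,r}\le1$, then $\|\chi\varphi\|_{y,R}\lesssim1$ for every $y\in5B$. As $\langle f,\varphi\rangle=\langle f,\chi\varphi\rangle$, we get $f^*\lesssim\lambda$ off $4B$. So there is $J$ with $2^J\approx\lambda$ and $\Omega_j\subset4B$ for all $j\ge J$.

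Take the decomposition from Section 4. By (9) and (3), $\sum|h_i|\lesssim f^*\lesssim Mf\in L^q$. Hence the series converges almost everywhere. Its sum is $f$, because integration against $\mathcal D$ determines an $L^q$ function.

Let $h_0$ be the sum of the blocks of levels $j<J$, and let $I$ index the others. Then
$$f=h_0+\sum_{i\in I}h_i .\tag{16}$$
We have $|h_0|\lesssim2^J$ by bounded overlap. By (16), $h_0$ vanishes off $4B$ and has integral zero. It is thus a block of height $C\lambda$ on $4B$. Since $\lambda1_{4B}\le f^*$, the decomposition (16) still satisfies (9).

*Case $q<\infty$.* The series converges in $L^q(4B)$. Absorb into $h_0$ a tail of norm at most $\lambda\mu(4B)^{1/q}$. The resulting finite decomposition satisfies (9).

*Case $q=\infty$.* Now $f$ is bounded and uniformly continuous. Since $f^*$ is bounded, only finitely many levels $j\ge J$ occur. Also
$$e(r):=\sup_x\int|f-f(x)|\,w^\gamma_{x,r}\to0\quad\text{as }r\to0.$$
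Testing on small bumps of integral one shows that $|f|\lesssim f^*$.

Choose $t\le R/2$ so that $e(r)\le\lambda$ for $r\le t$, and $|f(x)-f(y)|\le\lambda$ for $d(x,y)<2t$. Then
$$f^*(x)\lesssim f^*(y)\qquad\text{for }x\in4B,\ d(x,y)<2t.\tag{17}$$
Indeed, for $r\ge t$ the norms $\|\cdot\|_{x,r}$ and $\|\cdot\|_{y,r}$ are comparable. Test functions with $r<t$ contribute $\lesssim|f(x)|+\lambda\lesssim f^*(y)$.

For each $j\ge J$, only finitely many balls of $\mathcal W_j$ have radius at least $t$. Take a maximal $t$-separated subset of $\Omega_j$, which is finite. Assign each smaller ball to a point $z$ of this set such that the ball lies in $B(z,2t)$.

The blocks assigned to $z$ add up to one block of height $C2^j$ on $B(z,2t)$. For fixed $j$, these new balls have bounded overlap, and $f^*\gtrsim2^j$ on them by (17). The decomposition is now finite and still satisfies $\sum c_i^s1_{B_i}\lesssim(f^*)^s$.

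**(c) Duality.** We first show that finite sums of blocks are dense in $H_Y$. For the decomposition of Section 4, put $G_k=(\sum_{i>k}c_i^s1_{B_i})^{1/s}$. For $\varepsilon>0$,
$$G_k\le\varepsilon G_0+G_01_{\{G_k>\varepsilon G_0\}},$$
and the sets on the right decrease to a null set. Absolute continuity gives $\|G_k\|_Y\to0$. Density follows from Proposition 5.

By (10) and $L^q$ duality, the supremum of $|\int gh|$ over $q$-blocks of height $c$ on $B$ is comparable to $c\mu(B)^{1/q}\|g-g_B\|_{L^{q'}(B)}$. Hence
$$\|g\|_{\mathcal L}\approx\sup\frac1{N_s}\sum_i\Big|\int gh_i\Big|,\tag{18}$$
where the supremum is over finite families of $q$-blocks.

Let $\|g\|_{\mathcal L}<\infty$, and let $f$ be a finite sum of $q$-blocks. The decomposition (16) did not require continuity, and it is dominated by $C1_{4B}Mf\in L^q$. We may therefore integrate it against $g$ term by term. By (18), $|\int gf|\lesssim\|g\|_{\mathcal L}\|f\|_{H_Y}$. By density, $g$ defines an element of $(H_Y)^*$.

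Conversely, let $L\in(H_Y)^*$. Put $q_1=q$ if $q<\infty$, and otherwise choose a finite $q_1>\max\{p_0,1\}$. By Proposition 5, $L$ is bounded on the functions of integral zero in $L^{q_1}(B)$, for each ball $B$. It is represented there by a function in $L^{q_1'}(B)$, unique up to a constant.

Matching the constants along an exhausting sequence of balls gives one function $g$, unique up to a constant, that represents $L$ on all $q$-blocks. For a finite family of blocks and suitable unimodular numbers $\zeta_i$,
$$\sum_i\Big|\int gh_i\Big|=L\Big(\sum_i\zeta_ih_i\Big)\lesssim\|L\|\,N_s .$$
By (18), $\|g\|_{\mathcal L}\lesssim\|L\|$. ∎
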